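\documentclass[aip,amsmath,amssymb,preprint]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Exact range of the statistical moments in soliton collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collisions of Korteweg--de Vries solitons are considered with no restriction on their number, amplitudes or positions. It is proved that at every instant the mass-weighted distribution of the wave field is dominated, in the convex order, by that of the separated solitons. This is a sharp reverse Lieb--Thirring inequality for reflectionless potentials. It determines the range of the statistical moment of every real order $n>0$, $n\ne1,2$: its ratio to the value for free solitons fills exactly the open interval between $2n/2^n$ and $1$. The same bounds, with equality allowed, hold for an ergodic soliton gas of any density, and they limit the probability of high waves in terms of the density of states. For unipolar solitons of the modified Korteweg--de Vries equation the sharp lower bound is proved for all real $n\ge2$, and the sharp upper bound for even $n$.
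\end{abstract}

\maketitle

\begin{quotation}
Computations have long suggested that collisions of solitons of the same sign make a wave field less extreme. For the Korteweg--de Vries equation we prove this as an exact law. No arrangement of solitons can raise the third, the fourth or any higher statistical moment above its value for free solitons, and none can lower it to the value of the small-dispersion limit. Every intermediate ratio occurs. The proof needs neither weak interaction nor smoothness of the field, so it also covers dense soliton gases.
\end{quotation}

%=======================================================
\section{Introduction} \label{sec:Intro}
%=======================================================

The kinetic theory of a soliton gas \cite{Zakharov,ElKamchatnov} works with the spectrum of the solitons, whereas measurements concern the wave field. For the Korteweg--de Vries (KdV) equation
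\begin{align}\label{KdV}
 u_t+6uu_x+u_{xxx}=0
\end{align}
the spectrum fixes the first two of the statistical moments \cite{Pelinovsky,El}
\begin{align}\label{Moments}
 \mu_n(t)=\int_{-\infty}^{\infty}u^n(x,t)\,dx .
\end{align}
The higher moments depend also on the positions of the solitons. It was found in Ref.~\onlinecite{Pelinovsky} that $\mu_3$ and $\mu_4$ drop during a collision of two solitons.

Slunyaev and Tarasova \cite{ST,TS} studied synchronous collisions of many solitons whose amplitudes form a geometric sequence. They observed a drop of the moments in all their numerical examples. Assuming that the Ursell number $\epsilon=\int u^3dx/\int u_x^2dx$ is large at the focusing time $t=0$, they obtained for integer $n$ the estimate
\begin{align}\label{STformula}
 \frac{\mu_n(0)}{\mu_n(\infty)}=\frac{2n}{2^n}\left(1+O(\epsilon^{-1})\right),
\end{align}
and interpreted $2n/2^n$ as the minimum. They found the same ratio for unipolar solitons of the modified KdV (mKdV) equation, where the evidence for odd $n$ was numerical. This leaves open whether some other collision can increase a moment, and what holds for the whole distribution of the field.

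For the KdV equation, one side of the problem is classical in spectral theory. The negative eigenvalues $-k_j^2$ of $-\partial_x^2-V$, with $V\ge0$, obey the Lieb--Thirring inequality \cite{GGKM,LT}
\begin{align}\label{LT}
 \sum_jk_j^3\le\frac{3}{16}\int V^2dx .
\end{align}
Its extension to higher powers by Aizenman and Lieb \cite{AL} is, for solitons, precisely the bound $\mu_n(t)/\mu_n(\infty)\ge2n/2^n$, $n\ge2$. The sharp constants for general potentials in the range $1<n<2$ were found recently \cite{ReadSchulz,OpenAI}. All these results bound $\mu_n$ from below. Reverse inequalities are known \cite{DamanikRemling} for $1/2<n\le1$. For $n>1$ they fail for general potentials, as a narrow well of fixed area shows.

In this work we prove the sharp reverse inequality for soliton fields. It holds for the distribution of the field, and hence for all moments at once.

%=======================================================
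\section{Formulation of the problem} \label{sec:Formulation}
%=======================================================

The general $N$-soliton solution of (\ref{KdV}) is \cite{MatveevSalle}
\begin{align}\label{NSoliton}
 u=2\partial_x^2\ln W(\psi_1,\dots,\psi_N)>0 .
\end{align}
Here $W$ is the Wronskian, $\psi_j=\cosh\theta_j$ for odd $j$, $\psi_j=\sinh\theta_j$ for even $j$, and $\theta_j=k_j(x-4k_j^2t-x_j)$. The numbers $0<k_1<\dots<k_N$ and the positions $x_j$ are arbitrary. As $t\to\pm\infty$ the solution splits into translates of $U_j=2k_j^2\sech^2k_jx$, with exponential tails that are uniform in time. We denote the largest amplitude by $A=2k_N^2$. For every real $n>0$ the moment (\ref{Moments}) is continuous in $t$ and tends to
\begin{align}\label{MomentsInf}
 \mu_n(\infty)=\sum_j\int U_j^n\,dx=2^n\frac{\sqrt\pi\,\Gamma(n)}{\Gamma(n+\frac12)}\sum_jk_j^{2n-1}.
\end{align}

We write $\xi_+=\max(\xi,0)$ and measure the part of the free solitons above a level $b\ge0$ by
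\begin{align}\label{Sigma}
 \Sigma(b)=\sum_j\int U_j(U_j-b)_+\,dx=\frac{16}{3}\sum_j\Big(k_j^2-\frac b2\Big)_+^{3/2}.
\end{align}
The integral is computed by the substitution $y=k_j\tanh k_jx$.

\medskip
\noindent\textbf{Theorem.} \emph{For every solution (\ref{NSoliton}), every $t$ and every $b\ge0$,}
\begin{align}\label{Main}
 \int u\,(u-b)_+\,dx\;\le\;\Sigma(b)\;\le\;\int\Big(u-\frac b2\Big)_+^2dx .
\end{align}
\emph{If $N\ge2$, then for all real $n>2$ and all $0<n<1$}
\begin{align}\label{Range}
 \frac{2n}{2^n}<\frac{\mu_n(t)}{\mu_n(\infty)}<1 ,
\end{align}
\emph{and for $1<n<2$ both inequalities are reversed. Every value strictly between the bounds is attained in some collision.}
\medskip

The right inequality in (\ref{Main}) is the known one. It follows from the min--max principle and (\ref{LT}) with $V=(u-b/2)_+$. The left inequality is the main result of this work. To prove it, we construct a family of conserved densities in Sec.~\ref{sec:Density}, and show in Sec.~\ref{sec:Pointwise} that at each point they are at least as large as for a single soliton with the same local value of $u$. The proof is completed in Sec.~\ref{sec:Range}. Soliton gases and the mKdV equation are treated in Secs.~\ref{sec:Gas} and \ref{sec:mKdV}. Time is fixed in the derivations and is omitted from the notation.

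%=======================================================
\section{Conserved densities of interacting solitons} \label{sec:Density}
%=======================================================

The Darboux transformation gives a solution of $f_{xx}+uf=\kappa^2f$ in the form
\begin{align}
 f=\frac{W(\psi_1,\dots,\psi_N,e^{\kappa x})}{W(\psi_1,\dots,\psi_N)}=e^{\kappa x}\,\Pi(\kappa,x).
\end{align}
Here $\Pi$ is a real monic polynomial of degree $N$ in $\kappa$. As $x\to\pm\infty$ we have $\Pi\to\prod_j(\kappa\mp k_j)$ and $\Pi_x\to0$. The function $G=-\Pi_x/\Pi=\kappa-f_x/f$ satisfies the Riccati equation
\begin{align}\label{Riccati}
 G_x=u-2\kappa G+G^2 .
\end{align}

Let $\kappa=s+i\eta$ with $\eta>0$. The flux $J=\im(\bar ff_x)$ obeys $J_x=2s\eta|f|^2$. For $s>0$ it increases from zero, for $s<0$ it decreases to zero, and for $s=0$ it equals $\eta\prod_j(\eta^2+k_j^2)$. Thus $J>0$, so $f\neq0$ and the real rational function $\kappa-G$ maps the upper half-plane into itself. Since $G=O(1/\kappa)$ at infinity, we obtain Marchenko's representation \cite{Marchenko}
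\begin{align}\label{Cauchy}
 G(\kappa,x)=\int\frac{d\nu_x(y)}{\kappa-y},\qquad q:=\nu_x(\mathbb R)=\frac{u(x)}2 .
\end{align}
The measure $\nu_x$ is positive and has finitely many atoms. Its mass is found by letting $\kappa\to\infty$ in (\ref{Riccati}).

Write $G=Q-iP$, so that
\begin{align}\label{Poisson}
 P(s,\eta)=\int\frac{\eta\,d\nu(y)}{(s-y)^2+\eta^2},\qquad 0<P\le\frac q\eta,\qquad\int P\,ds=\pi q .
\end{align}
Since $J=|f|^2(\eta+P)$, the equation for the flux becomes
\begin{align}\label{Kotani}
 \frac{sP}{\eta+P}=Q-\frac12\,\partial_x\ln(\eta+P).
\end{align}
This identity is familiar from Kotani's theory \cite{Kotani}. We integrate it in $x$, using $Q=-\partial_x\ln|\Pi|$ and $P\to0$ at both ends:
\begin{align}\label{Additive}
 \int\frac{P}{\eta+P}\,dx=\frac1s\sum_j\ln\left|\frac{\kappa+k_j}{\kappa-k_j}\right|,\qquad s\ne0 .
\end{align}

Our conserved densities are
\begin{align}\label{Rdef}
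 R_\nu(\eta)=\frac1\pi\int_{-\infty}^{\infty}\frac{P}{\eta+P}\,ds .
\end{align}
The idea of integrating over the real shift $s$ is borrowed from the matrix construction in Ref.~\onlinecite{OpenAI}. For a single soliton $\nu_x$ has one atom, and then $R_\nu=q/\sqrt{\eta^2+q}$. The right side of (\ref{Additive}) is a sum of one-soliton contributions, and the integrand on the left is positive. Hence, with $q_j=U_j/2$,
\begin{align}\label{Trace}
 \int R_{\nu_x}(\eta)\,dx=\sum_j\int\frac{q_j\,dx}{\sqrt{\eta^2+q_j}} .
\end{align}

%=======================================================
\section{Pointwise bound for the conserved densities} \label{sec:Pointwise}
%=======================================================

In this section $\nu$ is any positive measure with compact support and mass $q>0$. We pass from $\eta$ to a level $a\ge 0$ by means of the transform
\begin{align}
 \St[F](\eta)=\frac34\int_0^\infty\frac{F(a)\,da}{(\eta^2+a)^{5/2}} .
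\end{align}
It is an iterated Laplace transform, so it determines $F$ almost everywhere whenever it converges absolutely. Elementary integration gives, for $z\ge0$,
\begin{gather}
 \St[1]=\frac1{2\eta^3},\qquad \St[(a-z)_+]=\frac1{\sqrt{\eta^2+z}},\qquad
 \St\big[2(a-z)_+^{1/2}\big]=\frac1{\eta^2+z},\label{Table1}\\
 \St\big[2z^{1/2}(z-a)_+^{1/2}\big]=\frac{z^2}{\eta^3(\eta^2+z)} .\label{Table2}
\end{gather}

\medskip
\noindent\textbf{Lemma.} \emph{There is a continuous function $H_\nu$ such that $R_\nu=\St[H_\nu]$ and}
\begin{align}\label{Key}
 H_\nu(a)\ge q\,(a-q)_+\qquad\text{\emph{for all }}a\ge0 .
\end{align}
\emph{Equality holds for all $a$ only if $\nu$ has a single atom.}
\medskip

We prove the bounds $H_\nu\ge0$ and $H_\nu\ge q(a-q)$ separately. Two classical representations \cite{SSV} will be used.

(i) Suppose a function of $\zeta$ is analytic off $(-\infty,0]$, is non-negative on the positive axis, vanishes at $+\infty$, and has non-positive imaginary part for $\im\zeta>0$. Then it equals $\int d\sigma(z)/(\zeta+z)$ for a positive measure $\sigma$ on $[0,\infty)$. Pointwise convergence of such functions implies vague convergence of their measures.

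(ii) Suppose $L$ is analytic with $\re L\ge0$ for $\re\eta>0$, is real on the positive axis, and $\eta L\to c<\infty$ as $\eta\to+\infty$. Then Herglotz's theorem gives a positive measure $\gamma$ on $[0,\infty)$ of mass $c$ such that
\begin{align}\label{Herglotz}
 L(\eta)=\int\frac{\eta\,d\gamma(z)}{\eta^2+z},\qquad |L(\eta)|\le\frac{c}{\re\eta}.
\end{align}

\subsection{The first bound}

For $\re\eta>0$ put $X=\int d\nu(y)/[(s-y)^2+\eta^2]$, so that $X=P/\eta$ for real $\eta$. The imaginary parts of $X$ and of $X/(1+X)$ have the sign opposite to that of $\im\eta^2$. In particular, $1+X$ avoids $(-\infty,0]$. Hence $R_\nu=\pi^{-1}\int X(1+X)^{-1}ds$ satisfies (i) with $\zeta=\eta^2$. By (\ref{Table1}), $R_\nu=\St[H_\nu]$ with
\begin{align}\label{Hdef}
 H_\nu(a)=2\int(a-z)_+^{1/2}\,d\sigma(z)\ge0 .
\end{align}
It also follows from (i) that $H_{\nu_x}(a)$ is jointly continuous in $x$ and $a$.

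\subsection{An auxiliary function with positive real part}

We show next that (ii) applies to the analytic function
\begin{align}\label{Ldef}
 L_\nu(\eta)=\frac1{2\pi}\int_{-\infty}^\infty\ln(1+X)\,ds,\qquad\re\eta>0 .
\end{align}
By (\ref{Poisson}), $\eta L_\nu\to q/2$ as $\eta\to+\infty$. If $\nu$ consists of $m$ atoms $y_l$, then $1+X$ is a ratio of monic polynomials in $s$, with zeros $s_1,\dots,s_{2m}$ and poles $y_l\pm i\eta$. For any complex $s_0$,
\begin{align*}
 \int_{-S}^{S}\ln|s-s_0|\,ds=2S\ln S-2S+\pi|\im s_0|+o(1),\qquad S\to\infty .
\end{align*}
Therefore
\begin{align}
 \re L_\nu+m\re\eta=\frac12\sum_{j=1}^{2m}|\im s_j|\ge0 .
\end{align}
A non-negative harmonic function in the right half-plane is at least $c\re\eta$, where $c$ is the limit of its ratio to $\eta$ as $\eta\to+\infty$. Here $c=m$, so $\re L_\nu\ge0$.

A general $\nu$ is a weak limit of atomic measures of the same mass on a fixed interval. For fixed $\eta$ the functions $X$ then converge uniformly in $s$ and are uniformly $O(s^{-2})$. Hence $\re L_\nu\ge0$ for every $\nu$.

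\subsection{Deformation by the complex Burgers equation}

To transfer this positivity to $R_\nu$, we deform $\nu$ by free convolution with the semicircle law. We need only the following fact \cite{Voiculescu,Biane}. There are positive measures $\nu^\tau$, $\tau\ge0$, of mass $q$, with $\nu^0=\nu$ and with supports bounded locally uniformly in $\tau$, whose Cauchy transforms satisfy
\begin{align}\label{Burgers}
 \partial_\tau G^\tau+G^\tau\partial_\kappa G^\tau=0,\qquad\im\kappa>0 .
\end{align}
The calculation below is similar to the one that gives a closed equation for velocity increments in Burgers turbulence \cite{Polyakov}.

Write $G^\tau(s+ih)=Q-iP$. Equation (\ref{Burgers}) and the Cauchy--Riemann equations give
\begin{align}\label{PQ}
 \partial_\tau P=-\partial_s(QP),\qquad\partial_hP=-\partial_sQ .
\end{align}
For real $\eta>0$ we evaluate $P$ and $Q$ on the rising line $h=(1+\tau)\eta$ and set
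\begin{align}
 R^\tau(\eta)=\frac1\pi\int\frac{P\,ds}{\eta+P},\qquad
 L^\tau(\eta)=\frac1{2\pi}\int\ln\Big(1+\frac P\eta\Big)ds .
\end{align}
Then $R^0=R_\nu$ and $0\le R^\tau\le q/\eta$. Moreover, $L^\tau(\eta)=L_{(1+\tau)\nu^\tau}\big((1+\tau)\eta\big)$, so $L^\tau$ has the form (\ref{Herglotz}) with $c=q/2$.

At large $|s|$ the function $P$ and its derivatives are $O(s^{-2})$, and $Q=O(s^{-1})$. We may thus differentiate under the integrals and integrate by parts. By (\ref{PQ}), the total $\tau$-derivative of $P$ on the rising line is $-\partial_s[Q(\eta+P)]$. Consequently,
\begin{align*}
 \pi\,\partial_\tau R^\tau
 &=-\eta\int\left[\frac{\partial_sQ}{\eta+P}+\frac{Q\,\partial_sP}{(\eta+P)^2}\right]ds
 =-2\eta\int\frac{\partial_sQ}{\eta+P}\,ds
 =2\eta\int\frac{\partial_hP}{\eta+P}\,ds,\\
 2\pi\,\partial_\eta L^\tau&=(1+\tau)\int\frac{\partial_hP}{\eta+P}\,ds-\frac\pi\eta R^\tau .
\end{align*}
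Eliminating the common integral, we get $(1+\tau)\partial_\tau R^\tau=2R^\tau+4\eta\,\partial_\eta L^\tau$. We divide by $(1+\tau)^3$ and integrate over $\tau>0$:
\begin{align}\label{Lambda}
 R_\nu=-\eta\,\frac{d\Lambda}{d\eta},\qquad
 \Lambda(\eta)=4\int_0^\infty\frac{L^\tau(\eta)\,d\tau}{(1+\tau)^3}.
\end{align}
The bound in (\ref{Herglotz}) shows that this integral converges locally uniformly for $\re\eta>0$, which justifies taking the derivative outside. It also shows that $\Lambda$ satisfies (ii) with $c=q$.

\subsection{The second bound}

Let $\gamma$ be the measure that represents $\Lambda$ in (\ref{Herglotz}). We expand (\ref{Rdef}) in powers of $P/\eta$ at large $\eta$, using
\begin{align*}
 \int P^2ds=\iint\frac{2\pi\eta\,d\nu(y)\,d\nu(y')}{4\eta^2+(y-y')^2},\qquad
 \int P^3ds\sim\frac{3\pi q^3}{8\eta^2}.
\end{align*}
This gives
\begin{align}\label{Expansion}
 R_\nu=\frac q\eta-\frac{q^2}{2\eta^3}+\frac{3q^3+2q^2\operatorname{Var}(\nu/q)}{8\eta^5}+o(\eta^{-5}).
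\end{align}
Hence $\Lambda=q/\eta-q^2/(6\eta^3)+O(\eta^{-5})$. Since $\eta^3(q/\eta-\Lambda)=\int z\eta^2(\eta^2+z)^{-1}d\gamma$, monotone convergence yields $\int z\,d\gamma=q^2/6$. Thus
\begin{align}\label{Remainder}
 \Lambda-\frac q\eta+\frac{q^2}{6\eta^3}=\int\frac{z^2\,d\gamma(z)}{\eta^3(\eta^2+z)} .
\end{align}

We now apply $-\eta\partial_\eta$ to (\ref{Remainder}). By homogeneity it acts on the integrand as $1+2z\partial_z$. The function $2z^{1/2}(z-a)_+^{1/2}$ in (\ref{Table2}) increases with $z$, so it stays non-negative under this operator. Explicitly,
\begin{align}
 R_\nu-\frac q\eta+\frac{q^2}{2\eta^3}=\St[B],\qquad
 B(a)=\int_{z>a}\frac{2z^{1/2}(3z-2a)}{(z-a)^{1/2}}\,d\gamma(z)\ge0 .
\end{align}
By (\ref{Table1}) the left side equals $\St[H_\nu-qa+q^2]$. Hence $H_\nu\ge q(a-q)$ almost everywhere, and by continuity everywhere. Together with (\ref{Hdef}) this proves (\ref{Key}).

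If equality holds for all $a$, then $R_\nu=q/\sqrt{\eta^2+q}$. Comparison with (\ref{Expansion}) shows that the variance of $\nu/q$ vanishes. The Lemma is proved.

%=======================================================
\section{Range of the statistical moments} \label{sec:Range}
%=======================================================

By Tonelli's theorem and (\ref{Table1}), the two sides of (\ref{Trace}) are the transforms of $\int H_{\nu_x}(a)\,dx$ and $\sum_j\int q_j(a-q_j)_+dx$. These functions therefore coincide for almost every $a$, and the Lemma gives
\begin{align}\label{Integrated}
 \int q\,(a-q)_+\,dx\le\sum_j\int q_j(a-q_j)_+\,dx .
\end{align}
By continuity this holds for all $a$. We add the identity $\int q(q-a)\,dx=\sum_j\int q_j(q_j-a)\,dx$, which expresses the conservation of $\mu_1$ and $\mu_2$. The result is the left inequality in (\ref{Main}) with $b=2a$. The choice $b=A$ recovers the known bound $u\le A$.

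Suppose that equality holds for all $b$. Then, by the Lemma, $G=q/(\kappa-y)$ for every $x$. Equation (\ref{Riccati}) reduces to $y_x=q$ and $q_x=-2qy$. Hence $q+y^2=k^2$ is constant and $y=k\tanh k(x-x_0)$, so $N=1$.

To pass to the moments, we introduce three positive measures through the functionals
\begin{align}
 M_0[g]=\int u\,g(u)\,dx,\quad
 M_1[g]=\sum_j\int U_j\,g(U_j)\,dx,\quad
 M_2[g]=\frac12\int dx\int_0^{2u}g(\xi)\,d\xi .
\end{align}
All three take the value $\mu_1$ for $g=1$ and the value $\mu_2$ for $g=\xi$. The inequalities (\ref{Main}) state that
\begin{align*}
 D_i(b)=M_{i+1}[(\xi-b)_+]-M_i[(\xi-b)_+]\ge0,\qquad i=0,1 .
\end{align*}
The same differences are obtained with $(b-\xi)_+$. By Taylor's formula at $\xi=1$, a convex function is an affine function plus a positive superposition of the functions $(b-\xi)_+$ with $b<1$ and $(\xi-b)_+$ with $b\ge1$. Therefore
\begin{align}\label{Convex}
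 M_0[g]\le M_1[g]\le M_2[g]\qquad\text{for every convex $g$ on $(0,\infty)$}.
\end{align}
This is the comparison in the convex order. For $g=\xi^{n-1}$ with $n>0$, the same formula gives
\begin{align}
 \mu_n(\infty)-\mu_n&=(n-1)(n-2)\int_0^{A}b^{n-3}D_0(b)\,db,\label{Deficit0}\\
 \frac{2^n}{2n}\mu_n-\mu_n(\infty)&=(n-1)(n-2)\int_0^{2A}b^{n-3}D_1(b)\,db .\label{Deficit1}
\end{align}
The functions $D_i$ are continuous, and we have seen that $D_0\not\equiv0$ for $N\ge2$. The third conservation law reads $\mu_3-\frac12\int u_x^2dx=\frac34\mu_3(\infty)$, so (\ref{Deficit1}) with $n=3$ gives $\int D_1db=\frac13\int u_x^2dx>0$. This proves (\ref{Range}), and its reversal for $1<n<2$.

Sharpness follows from the example used in Ref.~\onlinecite{ST}. The initial condition $N(N+1)\sech^2x$ is a profile (\ref{NSoliton}) with $k_j=j$. For every real $n>0$,
\begin{align}
 \frac{\mu_n(0)}{\mu_n(\infty)}=\frac{N^n(N+1)^n}{2^n\sum_{j=1}^Nj^{2n-1}}
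 \underset{N\to\infty}{\longrightarrow}\frac{2n}{2^n}.
\end{align}
As $t$ grows, the ratio varies continuously and tends to $1$, so it takes all intermediate values. The Theorem is proved.

We note three consequences. First, the case $n=3$ and the third conservation law give $\epsilon\ge2$, with equality only for $N=1$. Thus free solitons have the smallest possible Ursell number.

Second, the case $n=3/2$ gives $\sum_j k_j^2\le(\sqrt2\pi)^{-1}\int u^{3/2}dx$. The sharp constant for reflectionless potentials is therefore smaller than the constant $4/(3\sqrt3\pi)$ for general potentials \cite{ReadSchulz}.

Third, for $n\ge3$ we may bound $b^{n-3}$ by $(2A)^{n-3}$ in (\ref{Deficit1}) and use $\int u_x^2dx\le\mu_3(\infty)/\epsilon$. This turns (\ref{STformula}) into an inequality valid at all times:
\begin{align}\label{Error}
 0<\frac{\mu_n(t)}{\mu_n(\infty)}-\frac{2n}{2^n}
 \le\frac{n(n-1)(n-2)}{12\,\epsilon(t)}\;\frac{A^{n-3}\mu_3(\infty)}{\mu_n(\infty)} .
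\end{align}
For a geometric sequence of amplitudes the last fraction is bounded by a constant that depends only on $n$. This follows from (\ref{MomentsInf}), because $\sum_{j=0}^{N-1}r^{5j}\le\frac{2n-1}5\sum_{j=0}^{N-1}r^{(2n-1)j}$ for $0<r<1$.

%=======================================================
\section{Soliton gas of arbitrary density} \label{sec:Gas}
%=======================================================

Let $\mathcal B$ be the closure, under locally uniform convergence, of the set of all profiles (\ref{NSoliton}) with $k_N\le k_*$, and now put $A=2k_*^2$. This set consists of the potentials that are reflectionless at positive energies and have no spectrum below $-k_*^2$. By a soliton gas we mean a random field with values in $\mathcal B$ that is stationary and ergodic in $x$. Let $\mathcal N(E)$ be the integrated density of states of $-\partial_x^2-u$. The soliton density of states is the measure $\rho$ defined by $\rho((k,\infty))=\mathcal N(-k^2)$, $k\ge0$.

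We use two known facts. First \cite{Marchenko,HMR}, relations (\ref{Riccati}) and (\ref{Cauchy}) hold for every $u\in\mathcal B$, with a measure $\nu_x$ on $[-k_*,k_*]$ that depends continuously on $u$. The function $\kappa-G$ is the logarithmic derivative of the Weyl solution, which is square integrable at $-\infty$ for $s>0$ and at $+\infty$ for $s<0$. Second \cite{JohnsonMoser,Kotani}, the imaginary part of the mean of either Weyl function extends continuously to real energies, where it equals $\pi\mathcal N(E)$.

It follows that $\Ex(\eta+P)\to\pi\mathcal N(-s^2)$ locally uniformly as $\eta\to0$. The measure $\Ex\nu_x$ therefore has the density $\mathcal N(-y^2)$, and
\begin{align}
 \Ex\,G(\kappa)=\int\ln\frac{\kappa+k}{\kappa-k}\,d\rho(k).
\end{align}
Identity (\ref{Kotani}) is the imaginary part of (\ref{Riccati}), so it remains valid. Its last term is the derivative of a bounded stationary process and has zero mean. Thus (\ref{Additive}) and (\ref{Trace}) hold with $\Ex$ in place of $\int dx$ on the left, and $\int d\rho(k)$ in place of $\sum_j$ on the right.

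The first two terms of (\ref{Expansion}) now reproduce the known relations \cite{El} $\Ex u=4\int k\,d\rho$ and $\Ex u^2=\frac{16}3\int k^3d\rho$. The Lemma did not require $\nu$ to be atomic, so the argument of Sec.~\ref{sec:Range} gives the left inequality in
\begin{align}\label{Gas}
 \Ex\,u(u-b)_+\;\le\;\Sigma_\rho(b):=\frac{16}3\int\Big(k^2-\frac b2\Big)_+^{3/2}d\rho(k)\;\le\;\Ex\Big(u-\frac b2\Big)_+^2 .
\end{align}
For the right inequality we use (\ref{LT}) to bound the Dirichlet eigenvalues on $[0,\ell]$, divide by $\ell$, and let $\ell\to\infty$.

Consequently, for every real $n\ge2$, the moment $\Ex u^n$ lies between $2n/2^n$ and $1$ times the value given by the formula of a rarefied gas, which is (\ref{MomentsInf}) with $\int d\rho$ in place of the sum. The lower bound is attained by a constant field, the soliton condensate. The upper bound is approached by cnoidal waves of growing period. Chebyshev's inequality and the bound $u\le A$ also turn (\ref{Gas}) into estimates for the exceedance probability,
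\begin{align}
 \frac{\Sigma_\rho(2\xi)}{(A-\xi)^2}\;\le\;\operatorname{Prob}\{u>\xi\}\;\le\;\inf_{0\le b<\xi}\frac{\Sigma_\rho(b)}{\xi(\xi-b)},\qquad0<\xi<A .
\end{align}
They involve only the density of states, the quantity supplied by the kinetic theory.

%=======================================================
\section{Unipolar solitons of the modified equation} \label{sec:mKdV}
%=======================================================

Consider the equation $w_t+6w^2w_x+w_{xxx}=0$. Its solutions made of $N$ positive solitons, with profiles $w_j=2\lambda_j\sech2\lambda_jx$ and $\lambda_1>\dots>\lambda_N>0$, are \cite{Wadati}
\begin{align}\label{mKdVSoliton}
 w=2\partial_x\operatorname{tr}\arctan C=2c^T(I+C^2)^{-1}c,\qquad C_{ij}=\frac{c_ic_j}{\lambda_i+\lambda_j},
\end{align}
where $c_j=\exp[\lambda_j(x-4\lambda_j^2t-x_j)]$. In this section $\mu_n=\int w^ndx$. We prove that
\begin{align}\label{mKdVRange}
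 \frac{\mu_n(t)}{\mu_n(\infty)}\ge\frac{2n}{2^n}\quad\text{for real }n\ge2,\qquad
 \frac{\mu_n(t)}{\mu_n(\infty)}\le1\quad\text{for }n=2,4,6,\dots
\end{align}
The second bound is approached as $t\to\pm\infty$. The first is sharp as well. Indeed, the profile $N\sech x$ is reflectionless, with eigenvalues $\frac12,\frac32,\dots,N-\frac12$ \cite{SatsumaYajima}. Its mass $\pi N$ shows that all its solitons are positive, and its ratio of moments is $N^n/\sum_{j=1}^N(2j-1)^{n-1}\to2n/2^n$.

\subsection{Solution of the scattering problem}

Let $K=\operatorname{diag}(\lambda_j)$, so that $c_x=Kc$ and $C_x=KC+CK=cc^T$. Define real vectors by $\alpha-i\beta=(I+iC)^{-1}c$. Differentiation, together with $c=(I-iC)(\alpha+i\beta)$ and $K(I-iC)=(I+iC)K-icc^T$, gives $\alpha_x=K\alpha-w\beta$ and $\beta_x=-K\beta+w\alpha$. The functions $f_1=1-\beta^T(\kappa+K)^{-1}c$ and $f_2=\alpha^T(\kappa+K)^{-1}c$ therefore solve the Zakharov--Shabat system
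\begin{align}\label{ZS}
 \partial_xf_1=-wf_2,\qquad\partial_xf_2=wf_1-2\kappa f_2 .
\end{align}
Put $Z=(I+C^2)^{-1/2}$ and $Y=Z(CKC-K)Z$. Then $c\beta^T-K=Z^{-1}YZ$, and the formulas for a rank-one perturbation give
\begin{align}\label{mKdVG}
 f_1=\frac{\det(\kappa-Y)}{\det(\kappa+K)},\qquad G:=\frac{f_2}{f_1}=(Zc)^T(\kappa-Y)^{-1}Zc .
\end{align}
The matrix $Y$ is symmetric, $\|Y\|\le\lambda_1$, and $Y\to\pm K$ as $x\to\pm\infty$. Thus $G$ is again the Cauchy transform of a positive measure, now of mass $q=w/2$ and supported in $[-\lambda_1,\lambda_1]$.

\subsection{The upper bound}

By (\ref{ZS}), $\partial_x\ln(|f_1|^2+|f_2|^2)=-4s|G|^2/(1+|G|^2)$. Hence $\int|G|^2(1+|G|^2)^{-1}dx$ is one half of the right side of (\ref{Additive}), with $\lambda_j$ in place of $k_j$. The $x$-integral of
\begin{align*}
 T(\eta,x)=\frac1\pi\int\frac{|G|^2}{1+|G|^2}\,ds
\end{align*}
is therefore a sum of one-soliton contributions.

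Feynman's formula for a product of denominators gives $G^l=q^l\int(\kappa-y)^{-l}d\omega_l(y)$, where $\omega_l$ is a probability measure on the convex hull of the spectrum of $Y$. For large $\eta$ we expand $T$ in powers of $|G|^2$ and integrate in $s$ by residues:
\begin{align}
 T=\sum_{l\ge1}(-1)^{l-1}e_l\,q^{2l}\iint\Big(\eta+i\frac{y-y'}2\Big)^{1-2l}d\omega_l(y)\,d\omega_l(y'),\qquad e_l=4^{1-l}\binom{2l-2}{l-1}.
\end{align}
Odd powers of $y-y'$ cancel, so the coefficient of $(-1)^{m-1}\eta^{1-2m}$ is
\begin{align}
 \sum_{l=1}^me_l\,q^{2l}\binom{2m-2}{2l-2}\iint\Big(\frac{y-y'}2\Big)^{2m-2l}d\omega_l(y)\,d\omega_l(y')\;\ge\;e_m\,q^{2m}.
\end{align}
For one soliton this is an equality. Since $q$ and $Y$ are bounded, the series is dominated by a constant times $q^2$ and can be integrated in $x$ term by term. Comparing coefficients gives $\mu_{2m}(t)\le\mu_{2m}(\infty)$.

\subsection{The lower bound}

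The moments $\mu_1$ and $\mu_2$ are conserved. By the argument leading to (\ref{Deficit1}), it suffices to prove the analog of the right inequality in (\ref{Main}): for $a>0$,
\begin{align}\label{ZSLT}
 \int(w-a)_+^2dx\ge\sum_{\lambda_j>a}E(\lambda_j),\qquad
 E(\lambda)=4\sqrt{\lambda^2-a^2}-4a\arccos\frac a\lambda .
\end{align}
Here $E(\lambda_j)=\int w_j(w_j-2a)_+dx$, and $E$ is increasing. We adapt the commutation method of Benguria and Loss \cite{BenguriaLoss} to the Zakharov--Shabat system on the background $a$.

Let $v$ be a real continuous function equal to $a$ outside an interval $[x_-,x_+]$. For real $\kappa=\lambda>a$, system (\ref{ZS}) with potential $v$ can be written for $\psi=e^{\lambda x}(f_1+if_2)$ and $\phi=\arg\psi$ as
\begin{align}\label{Prufer}
 \psi_x=iv\psi+\lambda\bar\psi,\qquad\phi_x=v-\lambda\sin2\phi .
\end{align}
The solution that decays at $-\infty$ has $\phi=\phi_0:=\frac12\arcsin(a/\lambda)$ for $x\le x_-$. It decays also at $+\infty$, so that $\lambda$ is an eigenvalue, exactly when $\Theta(\lambda):=\phi(x_+)+\phi_0$ belongs to $\pi/2+\pi\mathbb Z$. The function $\Theta$ is continuous and tends to zero as $\lambda\to\infty$. So if eigenvalues exist, there is a largest one, $\lambda_*$, and $\Theta(\lambda_*)=\pm\pi/2$.

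Let $\phi$ be the angle at $\lambda_*$, and put $v_1=v-2\phi_x=2\lambda_*\sin2\phi-v$. This function is again continuous and equals $a$ outside $[x_-,x_+]$. Moreover,
\begin{align}
 \int\big[(v-a)^2-(v_1-a)^2\big]dx=4\int_{\phi_0}^{\pm\pi/2-\phi_0}(\lambda_*\sin2\phi-a)\,d\phi\ge E(\lambda_*),
\end{align}
since the two signs give $E(\lambda_*)$ and $E(\lambda_*)+4\pi a$. If $\psi$ solves (\ref{Prufer}) for some $\lambda\ne\lambda_*$, substitution shows that $\lambda\bar\psi-\lambda_*e^{-2i\phi}\psi$ solves it with the potential $v_1$. The modulus of this solution lies between $|\lambda-\lambda_*||\psi|$ and $(\lambda+\lambda_*)|\psi|$. All other eigenvalues of $v$ are thus eigenvalues of $v_1$. By induction on $m$ and the monotonicity of $E$, any $m$ distinct eigenvalues $\tilde\lambda_j>a$ of $v$ satisfy
\begin{align}\label{Chain}
 \int(v-a)^2dx\ge\sum_{j=1}^mE(\tilde\lambda_j).
\end{align}

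Now take $v=\max(w,a)$, and let $a<\lambda<\lambda_j$. As $x$ runs over the line, at least $j$ eigenvalues of $Y$ pass through $\lambda$. By (\ref{mKdVG}), each passage is a zero of the function $f_1(\lambda,x)$ associated with $w$. Two simultaneous passages would give a double zero, which (\ref{ZS}) excludes because $w>0$. So there are at least $j$ distinct zeros.

The angle $\phi^w$ associated with $w$ starts from $0$ at $-\infty$ and has derivative $w>0$ at each of these zeros. Hence $\phi^w>(j-\frac12)\pi$ for large $x$. Since $v\ge w$, the angle associated with $v$ stays above $\phi^w$. For $x>x_+$ it cannot cross the equilibrium $(j-\frac12)\pi-\phi_0$, so $\Theta(\lambda)>(j-\frac12)\pi$. Letting $\lambda\to\lambda_j$ and using continuity, we find $\tilde\lambda_j\ge\lambda_j$ with $\Theta(\tilde\lambda_j)=(j-\frac12)\pi$. These eigenvalues are distinct, so (\ref{Chain}) gives (\ref{ZSLT}). This completes the proof of (\ref{mKdVRange}).

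%=======================================================
\section{Conclusion} \label{sec:Conclusion}
%=======================================================

The drop of the statistical moments observed in Refs.~\onlinecite{Pelinovsky,ST,TS} is a property of all KdV multisoliton solutions. It follows from the comparison of distributions (\ref{Convex}). Together with the Lieb--Thirring inequality, this gives the exact range of the moment of every real order. For a soliton gas, the formulas of the rarefied limit are upper bounds for all moments of order $n\ge2$ at every density.

Two questions are not settled here. For the mKdV equation we have proved the upper bound only for even orders, and we do not know whether the analog of the left inequality in (\ref{Main}) holds. For synchronous KdV collisions with geometric amplitudes, estimate (\ref{Error}) reduces the plateaux found in Ref.~\onlinecite{ST} to the growth of the Ursell number, but we have not estimated that growth or the duration of the plateaux.

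\section*{Data Availability Statement}
No data were created or analyzed in this study.

\end{document}
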